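# Correlation Clustering and Multicut on $H$-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Correlation clustering has a constant-factor approximation when every pair of items is labeled, but it is as hard as Multicut when labels may be missing. We determine which patterns of observed pairs allow a constant factor, for all classes defined by one forbidden induced subgraph $H$. Let $P_4+sP_1$ be the disjoint union of a four-vertex path and $s$ isolated vertices. If $H$ is an induced subgraph of $P_4+sP_1$, we give a deterministic polynomial-time $O(\log(s+2))$-approximation for arbitrary signs on any $H$-free graph. For every other $H$, the problem is as hard as on general graphs, so it has no constant-factor approximation under the Unique Games Conjecture. The same dichotomy holds for unweighted Multicut with arbitrary demand pairs. To our knowledge, no constant factor was known even for cographs or for graphs of bounded independence number.

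## 1 Introduction

Many clustering tasks start from pairwise judgments that two items are similar or dissimilar. *Correlation clustering*, introduced by Bansal, Blum and Chawla [2], records these judgments as positive and negative edges of a graph $G$. It asks for a partition of the vertices that minimizes the number of positive edges between clusters plus the number of negative edges inside clusters. A non-edge is a pair about which nothing is known, and it costs nothing.

The approximability of the problem depends on which pairs are observed. For complete $G$, a long line of work [2, 6, 1, 8] has brought the ratio below $1.4$ [13]. For general $G$, the best known ratio is $O(\log n)$ [6, 11]. This case is equivalent to *Multicut* [11], where one deletes the fewest edges that disconnect given pairs of vertices. Multicut also has an $O(\log n)$-approximation [14], and it has no constant-factor approximation under the Unique Games Conjecture (UGC) [7].

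Much less is known between these extremes. There are constant factors for complete multipartite graphs [8] and for graphs that exclude a fixed minor [11]. Zhou, Zhang and Guo [21] treat graphs that become complete after deleting $k$ vertices, and obtain a ratio of about $76{,}000$ in time $2^{O(k^3)}\mathrm{poly}(n)$. Garvardt and Komusiewicz [15] give polynomial kernels when the missing pairs form a graph of bounded degeneracy or bounded closure. For Multicut, there are constant factors when the supply graph has bounded treewidth [12] or the demand graph has no large induced matching [9]. Recently, Rao et al. [19] asked which classes of incomplete graphs escape the lower bounds for general graphs, and studied pairs that go missing at random. We consider the worst-case form of their question: *which restrictions on the observed pairs give a constant-factor approximation for every choice of signs?*

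**Forbidding an induced subgraph.** A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We impose this condition on the graph of all observed pairs, ignoring signs. Complete graphs are the $2P_1$-free graphs, and complete multipartite graphs are the $(P_2+P_1)$-free graphs. So two of the known cases have this form. The $P_4$-free graphs are called *cographs*.

**Our contribution.** We answer the question for every $H$. Let $h_s=1+\frac12+\dots+\frac1s$, with $h_0=0$.

**Theorem 1.1.** *For every graph $H$, the following holds for both correlation clustering and unweighted Multicut.*

*(a) If $H$ is an induced subgraph of $P_4+sP_1$, there is a deterministic polynomial-time $(202+40h_s)$-approximation on $H$-free graphs. The guarantee is relative to the standard linear program.*

*(b) If $H$ is not an induced subgraph of $P_4+sP_1$ for any $s$, a polynomial-time $\rho$-approximation on $H$-free graphs gives a polynomial-time $2\rho$-approximation on all graphs. Hence there is no constant-factor approximation, assuming the UGC and $\mathrm P\ne\mathrm{NP}$.*

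For Multicut, only the supply graph is restricted. Thus (a) also bounds the ratio of minimum multicut to maximum multicommodity flow, for arbitrary demand pairs. The exponent of the running time does not depend on $s$, and the logarithmic dependence on $s$ is optimal for the linear program.

The theorem also gives a dichotomy in terms of the *missing graph*, the complement of $G$. A graph is *$t$-closed* if any two non-adjacent vertices have fewer than $t$ common neighbors.

**Corollary 1.2.** *For $t\ge2$, correlation clustering has an $O(\log t)$-approximation if the missing graph is $K_t$-free or $t$-closed. If the missing graph ranges over a class closed under subgraphs, then, assuming the UGC and $\mathrm P\neq\mathrm{NP}$, a constant-factor approximation exists exactly when the class omits some complete graph.*

This covers both parameters of [15], since graphs of degeneracy $d$ are $K_{d+2}$-free. We also improve the result of [21] in its ratio, its running time and its parameter.

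**Theorem 1.3.** *If $G$ becomes a cograph after deleting $k$ vertices, both problems have a $206$-approximation in time $2^{O(k\log k)}\mathrm{poly}(n)$.*

**Techniques and Roadmap.** We round the metric given by the linear program. An edge whose length is bounded away from $0$ and $1$ costs the program a constant, whatever its sign, so it can pay for a constant number of deletions. We first rank the vertices by a pivoting process in the style of [1], derandomized as in [20]. Pivots that are among the first $s$ in their vicinity are locally few, and we remove balls around them with the procedure of Calinescu, Karloff and Rabani [5]. Away from these balls, a vertex is adjacent to all or none of any nearby connected set of later vertices.

We then sparsify the graph. Deleting edges by local rules, charging them to nearby edges that the optimum pays for, and bounding the diameter of what remains is the technique of Cohen-Addad et al. [10] for complete graphs. In our setting the remaining components can be long. The main point is that they still decompose like trees, along separators of small diameter. A random layering, as used in [17, 3], then cuts them into small pieces.

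Section 3 presents the algorithm, its analysis and its consequences. Section 4 proves the hardness result.

## 2 Preliminaries

We treat both problems together. An instance consists of a simple graph $G=(V,E)$, a partition $E=E^+\cup E^-$, and a set $D$ of pairs of distinct vertices. A partition of $V$ is *feasible* if it separates every pair in $D$. It *violates* the positive edges between its parts and the negative edges inside its parts, and its cost is the number of violated edges. Correlation clustering is the case $D=\emptyset$, and Multicut is the case $E^-=\emptyset$. We write $\mathrm{OPT}$ for the least cost of a feasible partition.

The standard relaxation is
$$
\mathrm{LP}=\min\ \sum_{uv\in E^+}x(u,v)+\sum_{uv\in E^-}\bigl(1-x(u,v)\bigr),
$$
over all pseudometrics $x$ on $V$ with values in $[0,1]$ and with $x(u,v)=1$ for $uv\in D$. It is solvable in polynomial time, and $\mathrm{LP}\le\mathrm{OPT}$.

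**Notation.** Distances and diameters refer to $x$ unless stated otherwise. Adjacency refers to $G$, regardless of sign, unless another graph is named. An edge is *cut* if its endpoints lie in different clusters. Throughout, $n=|V|$ and $\varepsilon=1/40$.

## 3 Algorithm

The algorithm ignores the signs and uses only the lengths of the edges.

**Definition 3.1 (Edge types).** An edge $uv$ is *short* if $x(u,v)\le\varepsilon$, and *medium* if $\varepsilon<x(u,v)\le1/2$. Short and medium edges are *near*. Let $m(u)$ be the number of medium edges of $G$ at $u$, and let $M$ be the total number of medium edges. Let $\mu$ be the total length of the near edges, and $\mu_0$ that of the short edges.

We prove the following decomposition theorem.

**Theorem 3.2.** *Let $G$ be $(P_4+sP_1)$-free and let $x$ be a pseudometric on $V$. In deterministic polynomial time, one can partition $V$ into clusters of diameter at most $1/2$ so that at most $(200+40h_s)\mu$ near edges are cut.*

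The algorithm builds a subgraph $\widetilde G$ of $G$ in which every vertex $v$ has an integer rank $r(v)$. The ranks define a hierarchy.

**Definition 3.3 (Blocks).** A *block* is a connected component of $\widetilde G[\{v:r(v)\ge t\}]$ for some $t$. For a block $Z$:

- $t(Z)$ is the least rank in $Z$, and $\operatorname{top}(Z)$ is the set of vertices of $Z$ with that rank.
- The *children* of $Z$ are the components of $\widetilde G[Z\setminus\operatorname{top}(Z)]$.
- $\operatorname{gate}(Z)$ is the set of vertices of $Z$ that have a $\widetilde G$-neighbor outside $Z$.
- $\operatorname{bag}(Z)$ is the union of $\operatorname{top}(Z)$ and the gates of the children of $Z$.

Algorithm 1 makes three choices, in Lines 1, 2 and 5. We specify them in Section 3.1.2.

**Algorithm 1: Decompose$(G,x,s)$**

1. Set $R=V$. For $i=1,2,\dots$, while $R\neq\emptyset$, choose a *pivot* $p_i\in R$. Give rank $i$ to $p_i$ and to every vertex of $R$ joined to $p_i$ by a near edge, and remove these vertices from $R$. Call $v$ *tight* if $x(v,p_{r(v)})\le\varepsilon$.
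2. Call $p_i$ *early* if fewer than $s$ of $p_1,\dots,p_{i-1}$ lie within distance $1/4$ of it. Choose $\theta\in[\varepsilon,2\varepsilon]$ and an order of the early pivots. In this order, each early pivot makes a cluster of the unclustered vertices within distance $\theta$ of it. Let $W$ be the set of vertices left unclustered.
3. Take the graph of short edges on $W$. Delete every edge $uv$ such that $r(v)\le r(u)$ and $v$ is not tight. For $u\in W$, let $U(u)$ be the set of its remaining neighbors of rank less than $r(u)$.
4. For each $u\in W$, delete the edges from $u$ to the $\min\{m(u),|U(u)|\}$ members of $U(u)$ of smallest rank, breaking ties arbitrarily. The resulting graph on $W$ is $\widetilde G$.
5. Obtain $G^*$ from $\widetilde G$ by making every bag a clique, and give each edge $uv$ of $G^*$ length $x(u,v)$. Root each component of $G^*$ at a vertex of least rank, and let $\delta(v)$ be the length of a shortest path in $G^*$ from the root to $v$. Choose $\tau\in[0,\varepsilon)$, and put $v$ in *layer* $\lfloor(\delta(v)+\tau)/\varepsilon\rfloor$.
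6. Delete the edges of $\widetilde G$ between different layers. Output the remaining components together with the clusters of Line 2.

### 3.1 Analysis

We first show that the output clusters have diameter at most $1/2$, whatever choices are made. We then show how to make the choices so that few near edges are cut.

#### 3.1.1 Properties of $\widetilde G$

We begin with some direct consequences of the definitions.

**Fact 3.4.**

1. *If $r(v)>i$ and $x(p_i,v)\le1/2$, then $p_i$ and $v$ are not adjacent.*
2. *If $w\in W$ is tight, then $p_{r(w)}$ is not early.*
3. *All members of $U(u)$ are tight. If $uv$ is an edge of $\widetilde G$ and $r(v)\le r(u)$, then $v$ is tight.*
4. *If $uv$ is an edge of $\widetilde G$ and $r(v)<r(u)$, then $v\in U(u)$, and at least $m(u)+1$ members of $U(u)$ have rank at most $r(v)$.*
5. *Any two blocks are nested or disjoint. For a block $Z$, every $\widetilde G$-neighbor of $Z$ outside $Z$ has rank less than $t(Z)$, the children of $Z$ are blocks, and $\operatorname{gate}(Z)\subseteq\operatorname{bag}(Z)$.*

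*Proof.* (1) Otherwise $p_iv$ is a near edge, and $v$ would have received rank $i$.

(2) Every vertex within distance $\varepsilon$ of an early pivot is clustered in Line 2.

(3) This is ensured by Line 3.

(4) Count $v$ together with the $m(u)$ members of $U(u)$ that $u$ selected in Line 4.

(5) The first three claims hold because blocks are components of a nested sequence of induced subgraphs. A vertex of $\operatorname{gate}(Z)\setminus\operatorname{top}(Z)$ lies in a child and has a $\widetilde G$-neighbor outside it, so it belongs to the gate of that child. ∎

The next lemma is the only place where we use the forbidden subgraph.

**Lemma 3.5.** *Let $w\in W$ be tight. Let $X$ be a set of vertices such that $G[X]$ is connected, and every vertex of $X$ has rank greater than $r(w)$ and lies within distance $9\varepsilon$ of $w$. If $w$ has a neighbor in $X$, then $w$ is adjacent to every vertex of $X$.*

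*Proof.* Otherwise, $G[X]$ has an edge $uu'$ such that $w$ is adjacent to $u$ but not to $u'$. Let $p=p_{r(w)}$. The vertices $w,u,u'$ are all within $10\varepsilon=1/4$ of $p$. By Fact 3.4(1), $p$ is adjacent to neither $u$ nor $u'$. In particular $p\ne w$, so $p$ is adjacent to $w$ by Line 1. Thus $p,w,u,u'$ is an induced path.

By Fact 3.4(2), there are $s$ pivots $q_1,\dots,q_s$ of rank less than $r(w)$ within distance $1/4$ of $p$. Each is within distance $1/2$ of the others and of $p,w,u,u'$. By Fact 3.4(1), they are adjacent neither to one another nor to the path. This gives an induced $P_4+sP_1$, a contradiction. ∎

We now show that every block attaches to the rest of $\widetilde G$ through a set of small diameter. The bound does not deteriorate as we move up the hierarchy, because Line 4 restores it at every level.

**Lemma 3.6.** *For every block $Z$:*

*(a) If $|Z|\ge2$, then $\operatorname{top}(Z)$ lies within distance $\varepsilon$ of $p_{t(Z)}$, and $\operatorname{bag}(Z)$ lies within distance $4\varepsilon$ of $p_{t(Z)}$.*

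*(b) Every $\widetilde G$-neighbor of $Z$ outside $Z$ is adjacent in $G$ to all of $\operatorname{gate}(Z)$.*

*(c) Any two vertices of $\operatorname{gate}(Z)$ are at distance at most $2\varepsilon$.*

*Proof.* We use induction on $|Z|$. The case $|Z|=1$ is immediate. Let $|Z|\ge2$, and write $t=t(Z)$ and $X=\operatorname{bag}(Z)$.

For (a), each vertex of $\operatorname{top}(Z)$ has a $\widetilde G$-neighbor in $Z$, of rank at least $t$. So it is tight by Fact 3.4(3). Since $\widetilde G[Z]$ is connected, each child $Z'$ has an edge of $\widetilde G$ to $\operatorname{top}(Z)$. This edge is short, so some vertex of $\operatorname{gate}(Z')$ is within $2\varepsilon$ of $p_t$. By (c) for $Z'$, all of $\operatorname{gate}(Z')$ is within $4\varepsilon$ of $p_t$.

Next, $G[X]$ is connected. Indeed, contracting each child in $\widetilde G[Z]$ gives a connected graph, in which each contracted child has at least one neighbor and all its neighbors lie in $\operatorname{top}(Z)$. By (b) for that child, each of these neighbors is adjacent in $G$ to its whole gate. Replacing the contracted children by their gates therefore gives a connected spanning subgraph of $G[X]$.

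By (a), $X$ has diameter at most $8\varepsilon$, and it contains $\operatorname{gate}(Z)$. The members of $U(u)$ are tight vertices of $W$ joined to $u$ by short edges. So Lemma 3.5 gives the following.

$(\ast)$ If $u\in\operatorname{gate}(Z)$, $w\in U(u)$ and $r(w)<t$, then $w$ is adjacent to every vertex of $X$, by an edge of length at most $9\varepsilon$.

Part (b) follows from $(\ast)$ and Fact 3.4(4) and (5).

For (c), suppose that $u,u'\in\operatorname{gate}(Z)$ and $x(u,u')>2\varepsilon$. The vertex $u$ has a $\widetilde G$-neighbor of rank less than $t$. By Fact 3.4(4), at least $m(u)+1$ vertices $w\in U(u)$ have rank less than $t$. By $(\ast)$, each of them is adjacent to $u'$, and
$$
\varepsilon<x(u,u')-x(u,w)\le x(w,u')\le 9\varepsilon .
$$
All these edges $wu'$ are medium, so $m(u')\ge m(u)+1$. Exchanging $u$ and $u'$ gives $m(u)\ge m(u')+1$, a contradiction. ∎

Since the bags are small, layering by depth suffices to bound the diameter.

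**Lemma 3.7.** *Every cluster output by Algorithm 1 has diameter at most $1/2$.*

*Proof.* The clusters of Line 2 have diameter at most $4\varepsilon$. Let $Q$ be a component from Line 6 with $|Q|\ge2$. Let $y$ be a vertex of least rank $t$ in $Q$, and let $Z$ be the component of $\widetilde G[\{v:r(v)\ge t\}]$ that contains $Q$. Then $y\in\operatorname{top}(Z)$ and $|Z|\ge2$.

Fix $u\in Q$ and a shortest path in $G^*$ from the root to $u$. Let $a$ be its first vertex in $Z$. We claim that $a\in\operatorname{bag}(Z)$. If $a$ is the root, then $a\in\operatorname{top}(Z)$. Otherwise the path has an edge $ba$ with $b\notin Z$, and there are two cases.

- If $ba$ is an edge of $\widetilde G$, then $a\in\operatorname{gate}(Z)$.
- Otherwise $a,b\in\operatorname{bag}(Z')$ for some block $Z'$, which must strictly contain $Z$. Then $t(Z')<t$, so $Z$ lies inside a child $Z''$ of $Z'$. Hence $a\in\operatorname{bag}(Z')\cap Z''=\operatorname{gate}(Z'')$. So $a$ has a $\widetilde G$-neighbor outside $Z''\supseteq Z$, and again $a\in\operatorname{gate}(Z)$.

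The claim follows from Fact 3.4(5).

By Lemma 3.6(a), $x(a,y)\le5\varepsilon$. Bags are cliques of $G^*$, so $\delta(y)\le\delta(a)+5\varepsilon$. All of $Q$ lies in one layer, so $\delta(u)\le\delta(y)+\varepsilon$. The triangle inequality along the shortest path gives
$$
x(a,u)\le\delta(u)-\delta(a)\le6\varepsilon .
$$
Therefore $x(u,p_t)\le10\varepsilon$ for every $u\in Q$, and $Q$ has diameter at most $20\varepsilon=1/2$. ∎

#### 3.1.2 Approximation Guarantee

We now bound the number of edges lost in each line.

**Lemma 3.8.** *The pivots can be chosen in polynomial time so that Line 3 deletes at most $2M$ edges.*

*Proof.* Consider one iteration of Line 1, and work in the graph of near edges on the current set $R$. Let $d(v)$ and $N[v]$ denote degree and closed neighborhood in this graph. For $p\in R$, let $A(p)$ be the sum of $d(v)$ over all $v$ such that $pv$ is a medium edge. Let $B(p)$ be the number of medium edges with an endpoint in $N[p]$. Then
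$$
\sum_{p\in R}A(p)=\sum_{uv\text{ medium}}\bigl(d(u)+d(v)\bigr)\le2\sum_{uv\text{ medium}}\bigl|N[u]\cup N[v]\bigr|=2\sum_{p\in R}B(p).
$$
So some $p$ satisfies $A(p)\le2B(p)$, and we take it as the pivot.

Suppose Line 3 deletes $uv$ because $v$ is not tight and $i=r(v)\le r(u)$. At the start of iteration $i$, both $u$ and $v$ were in $R$, and $p_iv$ is a medium edge. So $uv$ is counted in $A(p_i)$. A medium edge is counted in $B(p_i)$ only in the iteration in which its first endpoint leaves $R$. Hence the number of deleted edges is at most $\sum_iA(p_i)\le2\sum_iB(p_i)\le2M$. ∎

An edge is *cut in Line 2* if one endpoint joins a cluster there and the other does not join the same cluster. The next proof is the argument of [5], applied to the few early pivots close to a given edge.

**Lemma 3.9.** *The radius and the order can be chosen in polynomial time so that at most $h_s\mu_0/\varepsilon$ short edges are cut in Line 2.*

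*Proof.* First choose $\theta$ and the order independently and uniformly at random. Fix a short edge $uv$. Let $q_1,\dots,q_\ell$ be the early pivots within distance $2\varepsilon$ of the set $\{u,v\}$, at distances $a_1\le\dots\le a_\ell$. They are pairwise within $5\varepsilon\le1/4$. The one of largest rank is early, so $\ell\le s$.

The edge is cut exactly when the first pivot whose ball meets $\{u,v\}$ covers only one endpoint. For $q_j$ to be this pivot, we need $\theta\in[a_j,a_j+x(u,v))$, and $q_j$ must precede $q_1,\dots,q_{j-1}$. This has probability at most $x(u,v)/(\varepsilon j)$. Summing over $j$ and over the short edges bounds the expectation by $h_s\mu_0/\varepsilon$.

To derandomize, try the polynomially many values of $\theta$ that give different balls, and build the order by conditional expectations. Given $\theta$ and a prefix of the order, let $S_u$ be the set of remaining early pivots within $\theta$ of $u$. An edge $uv$ not yet met by a ball is cut with probability $|S_u\triangle S_v|/|S_u\cup S_v|$, or $0$ if both sets are empty. So the conditional expectations are computable in polynomial time. ∎

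**Lemma 3.10.** *The offset $\tau$ can be chosen in polynomial time so that Line 6 deletes at most $\mu_0/\varepsilon$ edges.*

*Proof.* Every edge $uv$ of $\widetilde G$ is short and satisfies $|\delta(u)-\delta(v)|\le x(u,v)$. For uniform $\tau$, it joins different layers with probability at most $x(u,v)/\varepsilon$. There are at most $n+1$ different layerings, and we take the best. ∎

*Proof of Theorem 3.2.* Lemma 3.7 bounds the diameters. A near edge that is cut is medium, or is a short edge cut in Line 2, or is deleted in Line 3, 4 or 6. Line 4 deletes at most $\sum_um(u)=2M$ edges. Since $M\le(\mu-\mu_0)/\varepsilon$, Lemmas 3.8–3.10 bound the total by
$$
5M+\frac{(h_s+1)\mu_0}{\varepsilon}\le200(\mu-\mu_0)+40(h_s+1)\mu_0\le(200+40h_s)\mu .
$$
Every line runs in polynomial time. ∎

It remains to relate such a partition to the objective.

**Lemma 3.11.** *Let $x$ be a feasible solution of the relaxation, of value $L$. A partition into clusters of diameter at most $1/2$ that cuts at most $C\mu$ near edges is feasible and costs at most $(C+2)L$.*

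*Proof.* Pairs in $D$ are at distance $1$, so they are separated. A positive edge that is not near contributes more than $1/2$ to $L$. A negative edge inside a cluster contributes at least $1/2$. So there are at most $2L$ edges of these two kinds. Every other violated edge is near and cut. A near edge $uv$ of either sign contributes at least $x(u,v)$ to $L$, so $\mu\le L$. ∎

*Proof of Theorem 1.1(a).* An $H$-free graph is $(P_4+sP_1)$-free. Solve the relaxation, and apply Theorem 3.2 and Lemma 3.11. ∎

We have not optimized the constants, but the order of growth in $s$ cannot be improved with this relaxation.

**Remark 3.12.** Every graph with at most $s+3$ vertices is $(P_4+sP_1)$-free. The relaxation has integrality gap $\Omega(\log n)$ on general unweighted instances of both problems [14, 11]. Its gap on $(P_4+sP_1)$-free graphs is therefore $\Theta(\log s)$ as $s$ grows. For the same reason, an $o(\log s)$-approximation in time polynomial in both $n$ and $s$ would improve the $O(\log n)$ ratio for general Multicut.

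### 3.2 Restrictions on the Missing Graph

*Proof of Corollary 1.2.* Suppose $G$ contains an induced $P_4+tP_1$. The $t$ isolated vertices form a $K_t$ in the missing graph. Also, the endpoints of an edge of the path are non-adjacent in the missing graph and have at least $t$ common neighbors there. So either hypothesis makes $G$ $(P_4+tP_1)$-free, and Theorem 1.1(a) applies.

A class closed under subgraphs that omits $K_t$ contains only $K_t$-free graphs. A class closed under subgraphs that omits no complete graph contains all graphs, and the hardness of the general problem [7, 11] applies. ∎

### 3.3 Graphs Close to a Cograph

*Proof of Theorem 1.3.* Greedily collect vertex-disjoint induced copies of $P_4$ until none remains, and let $S$ be their union. Then $|S|\le4k$, and $G-S$ is a cograph. As in [21], we try all $2^{O(k\log k)}$ partitions of $S$. For each, we solve the relaxation with distance $0$ inside the parts and distance $1$ between them, skipping infeasible cases. For the partition induced by an optimal solution, the value is at most $\mathrm{OPT}$.

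Given such a solution $x$, take $\theta$ uniform in $[0,1/4)$. For each part of $S$, make a cluster of the vertices within distance $\theta$ of it. These clusters have diameter less than $1/2$, and vertices in different ones are more than $1/2$ apart. So a near edge $uv$ is cut at this stage only if $\theta$ lies between $x(u,S)$ and $x(v,S)$. This has probability at most $4x(u,v)$. We try all polynomially many outcomes, and keep one that cuts at most $4\mu$ near edges.

The remaining vertices induce a cograph, to which we apply Theorem 3.2 with $s=0$. In total, at most $204\mu$ near edges are cut. By Lemma 3.11, the cheapest partition found costs at most $206\,\mathrm{OPT}$. ∎

## 4 Hardness

Three classes account for all remaining choices of $H$. Recall that a *split graph* is a graph whose vertices can be partitioned into a clique and an independent set, and that the *claw* is $K_{1,3}$.

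**Lemma 4.1.** *If $H$ is not an induced subgraph of $P_4+sP_1$ for any $s$, then the $H$-free graphs include all bipartite graphs, all split graphs, or all claw-free graphs.*

*Proof.* Bipartite graphs are $C_3$-free, and split graphs have no induced $2P_2$, $C_4$ or $C_5$. So we are done if $H$ contains an induced $C_3$, $C_4$, $C_5$, $2P_2$ or claw. Suppose it contains none of them. Every cycle of length at least six contains an induced $2P_2$, so $H$ is a forest. Being claw-free, it is a disjoint union of paths. Being $2P_2$-free, it has at most one path with an edge, and that path has at most four vertices. Hence $H$ is an induced subgraph of some $P_4+sP_1$, a contradiction. ∎

**Lemma 4.2.** *For either problem, a polynomial-time $\rho$-approximation on bipartite graphs, on split graphs or on claw-free graphs gives a polynomial-time $2\rho$-approximation on all graphs.*

*Proof.* Take an arbitrary instance. If $\mathrm{OPT}=0$, the components of $(V,E^+)$ form an optimal solution, so assume $\mathrm{OPT}\ge1$. Each construction below keeps $D$ empty if it was empty, and likewise $E^-$.

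*Bipartite graphs.* Replace each edge $e=uv$ by a new vertex $w_e$, a positive edge $uw_e$, and an edge $w_ev$ with the sign of $e$. Keep $D$. If a partition violates neither new edge, its restriction to $V$ does not violate $e$. Conversely, a partition of $V$ extends at the same cost by placing $w_e$ with $u$. So the optimum is preserved, and restricting a solution to $V$ does not increase its cost.

*Split graphs.* Use the same construction with $n^2$ copies of each $w_e$, and join all pairs of $V$ by positive edges. The new optimum is at most $n^2\,\mathrm{OPT}+n^2$. A solution of cost $c$ restricts to a solution on $V$ of cost at most $c/n^2$. So a $\rho$-approximation yields cost at most $\rho(\mathrm{OPT}+1)\le2\rho\,\mathrm{OPT}$.

*Claw-free graphs.* Replace each vertex $v$ by a positive clique $Q_v$ on $|E|+2$ vertices. Replace each edge $uv$ by one edge of the same sign between $Q_u$ and $Q_v$, so that these edges form a matching. Replace each pair $uv\in D$ by a pair with one vertex in $Q_u$ and one in $Q_v$. Every neighborhood is a clique plus at most one vertex, so the graph is claw-free.

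A solution that splits a clique costs at least $|E|+1$. We can replace it by the partition into the cliques $Q_v$, which is feasible and costs at most $|E|$. Solutions that split no clique correspond to solutions of the original instance, with equal cost. ∎

*Proof of Theorem 1.1(b).* The first assertion follows from Lemmas 4.1 and 4.2. Under the UGC, Multicut is NP-hard to approximate within any constant factor [7]. Correlation clustering on general unweighted graphs is at least as hard [11]. To see this, replace each pair $uv\in D$ by $|E|+1$ new vertices, each joined positively to $u$ and negatively to $v$. Failing to separate a pair then costs more than cutting every edge of $E$. ∎

**Remark 4.3.** Min-UnCut asks for the fewest edges whose deletion makes a graph bipartite. A recent preprint [18] shows that it is NP-hard to approximate within any constant factor on simple unweighted graphs. Given that result, our hardness statements need only $\mathrm P\ne\mathrm{NP}$. Indeed, consider Multicut on the bipartite double cover of a graph, with the two copies of each vertex as a demand pair. A Min-UnCut solution lifts to a multicut of twice the size. A multicut projects to a set of no larger size that meets every odd cycle.

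## 5 Conclusions and Future Work

We have classified when correlation clustering and Multicut admit constant-factor approximations on $H$-free graphs. Our constants are far larger than those known for complete graphs, and the best ratio on cographs remains open. It would also be interesting to obtain a ratio independent of $s$ in time $f(s)\,\mathrm{poly}(n)$. Hereditary classes defined by several forbidden subgraphs are not classified here. Natural next cases are interval graphs and graphs of bounded clique-width, which both contain classes of graphs with arbitrarily long induced paths. Finally, one can ask for analogous dichotomies for the min-max objective [16] and for hierarchical clustering objectives [4].
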